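# Doplicher–Roberts duality with arbitrary centre: symmetric C\*-categories and proper groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a duality that contains both Gelfand duality and the Doplicher–Roberts theorem. Complete symmetric C\*-categories in which compact morphisms are limits of trace-class morphisms are anti-equivalent, as a 2-category, to proper locally compact supergroupoids with Haar system. No fibre functor, local triviality, separability or restriction on $\operatorname{End}(1)$ is assumed. In particular, every symmetric C\*-category with conjugates is the category of equivariant vector bundles for a compact group acting on a compact space. As an application, every symmetric category of endomorphisms with conjugates of a unital C\*-algebra with arbitrary centre has a field algebra, unique up to Morita equivalence of the gauge groupoid.

## 1. Introduction

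### 1.1 The problem and previous results

Doplicher and Roberts [DR1, DR2] proved that a symmetric C\*-category with conjugates and $\operatorname{End}(1)=\mathbb C$ is the representation category of a unique compact supergroup. They also constructed the corresponding field algebra. For C\*-algebras with nontrivial centre, they wrote in [DR2], there was "nothing resembling a 'duality'". The best results I know of are the following.

- Baez [Ba] treated finite-dimensional $\operatorname{End}(1)$.
- Baumgärtel and Lledó [BL] allowed any centre, but assumed a given "admissible" subcategory with simple unit.
- Zito [Z] and Vasselli [V1] showed that the general category is a bundle of categories with simple unit. Vasselli [V1, V2] classified locally trivial, singly generated examples and found obstructions to fibre functors.
- For one endomorphism with a twisted special conjugate, Vasselli [V3] constructed a bundle of homogeneous spaces whose sections classify field algebras with a gauge group bundle. Such field algebras may fail to exist or to be unique. This is the closest precursor of Theorems C and D below. See also the discussion of groupoids in [Mu].
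- Trentinaglia [Tr] reconstructed a *given* proper groupoid from its representations and their forgetful functor.
- Henry [He] reconstructed a *given* Boolean locally separated topos from its Hilbert spaces. He proposed a common extension of Gelfand and Doplicher–Roberts duality, for "a class of symmetric monoidal C\*-categories yet to be discovered".

We identify such a class, dual to all proper groupoids with Haar system. Non-proper groupoids, which Henry's proposal also covers, are not treated.

### 1.2 Definitions

Our C\*-categories have identities, finite direct sums and subobjects. A *symmetric C\*-category* has a symmetric monoidal structure in which $\otimes$ is a bilinear \*-functor and the constraints are unitary. It is *rigid* if every object has a dual (conjugate). A *tensor functor* is a symmetric monoidal \*-functor with unitary structure maps. Isomorphisms of tensor functors are unitary and monoidal. We write $\mathbb K$ for compact operators and $\theta_{\xi,\eta}=\xi\langle\eta,\cdot\rangle$.

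A morphism $t:\rho\to\sigma$ is *nuclear* if
$$t=(1_\sigma\otimes b)(a\otimes 1_\rho)\quad\text{for some } a:1\to\sigma\otimes\tau,\ \ b:\tau\otimes\rho\to1. \tag{1}$$
Nuclear morphisms form an algebraic ideal and are preserved by tensor functors. Between Hilbert spaces they are the trace-class operators, and $\|t\|_1\le\|a\|\|b\|$.

**Definition.** A *locally rigid category* is a symmetric C\*-category $\mathcal C$ with a closed ideal $\mathcal K$ of "compact" morphisms such that, writing $\mathcal K(\rho)=\mathcal K(\rho,\rho)$:

- **(L0)** $\mathcal K$ is generated as a closed ideal by a set of morphisms.
- **(L1)** $\mathcal K\otimes\mathcal K\subset\mathcal K$, and $(\mathcal K(\rho)\otimes\mathcal K(\sigma))\,\mathcal K(\rho\otimes\sigma)$ has dense span in $\mathcal K(\rho\otimes\sigma)$.
- **(L2)** The nuclear elements of $\mathcal K(\rho,\sigma)$ are dense in it.

It is *complete* if, forgetting $\otimes$, it is equivalent to the category of Hilbert modules over some C\*-algebra, with $\mathcal K$ corresponding to the compact operators. A *morphism* $\Psi:\mathcal C\to\mathcal C'$ is a tensor functor such that $\Psi(\mathcal K(\rho))\mathcal K'(\Psi\rho)$ has dense span in $\mathcal K'(\Psi\rho)$.

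Every essentially small rigid symmetric C\*-category is locally rigid, with $\mathcal K=\mathcal C$.

A *proper supergroupoid* is a locally compact Hausdorff groupoid $G\rightrightarrows Y$ that admits a continuous Haar system and has $(r,s):G\to Y\times Y$ proper, together with a continuous section $z(y)\in G(y)$ of the isotropy groups satisfying $z^2=1$ and $g\,z(sg)=z(rg)\,g$. Ordinary groupoids are the case $z=1$.

The objects of $\operatorname{Rep}(G)$ are Hilbert bundles over $Y$ (continuous fields, not necessarily locally trivial) with a continuous unitary $G$-action. Morphisms are bounded equivariant families of operators which, together with their adjoints, preserve continuous sections. The element $z$ grades each object, and the symmetry is the graded flip. The ideal $\mathcal K_G(E,E')$ consists of the invariant continuous sections of the bundle $\mathbb K(E,E')$ whose norm vanishes at infinity on $Y/G$. We put $\operatorname{sHilb}=\operatorname{Rep}(\mathbb Z/2)$, with $z\neq1$.

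A *bibundle* $H\to G$ is a locally compact Hausdorff space $P$ with commuting continuous actions of $H$ on the left along $\pi:P\to H^0$ and of $G$ on the right along $q:P\to Y$, such that:

- $\pi$ is an open surjection;
- $(p,g)\mapsto(p,pg)$ is a homeomorphism $P\times_YG\to P\times_{H^0}P$;
- $z_H\,p=p\,z_G$.

It induces a morphism $P^*:\operatorname{Rep}(G)\to\operatorname{Rep}(H)$, $E\mapsto(P\times_YE)/G$. It is a *Morita equivalence* if these conditions also hold with the two sides exchanged.

A *presentation* of $\mathcal C$ is a tensor functor $\Phi:\mathcal C\to\operatorname{Rep}(G)$ such that:

- **(P1)** $\Phi$ maps each $\mathcal K(\rho,\sigma)$ bijectively onto $\mathcal K_G(\Phi\rho,\Phi\sigma)$.
- **(P2)** For each $y$, every irreducible representation of $G(y)$ occurs in some $\Phi(\rho)_y$.

### 1.3 Results

**Theorem A (reconstruction).** Every locally rigid category $\mathcal C$ has a presentation $\Phi:\mathcal C\to\operatorname{Rep}(G)$. The proper supergroupoid $G$ is unique up to Morita equivalence, and its orbit space is the spectrum of $\mathcal K(1)$. If $\mathcal C$ is complete, $\Phi$ is an equivalence.

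**Theorem B (duality).** For every proper supergroupoid $G$, the category $\operatorname{Rep}(G)$ is complete and locally rigid, and its identity functor is a presentation. For any presentation $\Phi:\mathcal C\to\operatorname{Rep}(G)$ and any proper supergroupoid $H$, the functor
$$\{\text{bibundles }H\to G\}\longrightarrow\{\text{morphisms }\mathcal C\to\operatorname{Rep}(H)\},\qquad P\mapsto P^*\Phi,$$
is an equivalence of groupoids. Hence $\operatorname{Rep}$ is an anti-equivalence from the bicategory of proper supergroupoids onto the 2-category of complete locally rigid categories.

**Theorem C (the rigid case).** Every essentially small rigid symmetric C\*-category is equivalent to the category $\operatorname{Vect}_U(Y)$ of equivariant Hermitian vector bundles, for a compact group $U$ acting on a compact Hausdorff space $Y$ and a super structure $z$ on $Y\rtimes U$. The supergroupoid $Y\rtimes U$ is unique up to Morita equivalence.

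**Theorem D**, stated in §7, gives existence and uniqueness of the field algebra for an arbitrary centre. Corollary 6.1 shows that existence and uniqueness of fibre functors in the classical sense hold for all categories with $\operatorname{End}(1)=C(X)$ exactly when $X$ is extremally disconnected.

Rigid categories alone cannot give a duality, even for compact groupoids. The group bundle $\{(t,\pm t):0\le t\le1\}$, with fibre $\mathbb Z/2$ for $t>0$, acts trivially on every vector bundle over $[0,1]$.

**Sources of ideas.** Axiom (L2) and the name "locally rigid" are modelled on the comparison of compact and trace-class maps in higher algebra; see [Ra]. Theorem C is analogous to results on algebraic stacks in [To, Sc], where frame bundles also appear. The estimate in Lemma 3.1 adapts one in [LR]. The generators-and-relations approach of §7 follows Roberts, as presented in [HM]. The device that handles non-dualizable objects is to frame compact *morphisms* rather than objects (§4).

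Besides Peter–Weyl theory and standard facts on Banach bundles [FD, Ch. II], the proofs of Theorems A–D use only the following result.

**Theorem DR** ([DR2, §§6–7]; [HM, Appendix]). *Let $\mathcal D$ be an essentially small rigid symmetric C\*-category with $\operatorname{End}(1)=\mathbb C$. There is a tensor functor $\omega:\mathcal D\to\operatorname{sHilb}$, unique up to isomorphism. The group $\operatorname{Aut}\omega$ is compact, and $\omega$ induces an equivalence of $\mathcal D$ with the category of its finite-dimensional unitary representations.*

## 2. Representations of proper groupoids

We will often use two standard facts.

- A fibrewise total family of sections with continuous inner products determines a unique Hilbert bundle.
- A fibrewise isometry of Hilbert bundles is continuous if its matrix coefficients with respect to such families are continuous.

Fix a proper supergroupoid $G\rightrightarrows Y$ with Haar system $\lambda$. The space $X=Y/G$ is locally compact Hausdorff, and $r$, $s$ and $Y\to X$ are open. For a Banach bundle $\mathcal B$ over $Y$ with a continuous isometric $G$-action, let $\Gamma(\mathcal B)$ be the space of invariant continuous sections with norm in $C_0(X)$.

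**Lemma 2.1.**

(a) Evaluation at $y$ maps $\Gamma(\mathcal B)$ onto $\mathcal B_y^{G(y)}$.

(b) A $C_0(X)$-submodule $M\subset\Gamma(\mathcal B)$ is dense if its values are dense in each $\mathcal B_y^{G(y)}$.

*Proof.* (a) Let $v\in\mathcal B_y^{G(y)}$. The map $r:s^{-1}(y)\to Y$ is proper. So the orbit $O$ of $y$ is closed, and $g\mapsto gv$ descends to a continuous invariant section $\tilde v$ on $O$. Choose $c\in C_c(Y)$ with $\int c(sg)\,d\lambda^y(g)=1$. Extend $c\tilde v$ to a compactly supported continuous section $\beta$ on $Y$. Then $y'\mapsto\int g\,\beta(sg)\,d\lambda^{y'}(g)$ lies in $\Gamma(\mathcal B)$ and has value $v$ at $y$.

(b) Let $\beta\in\Gamma(\mathcal B)$ and $\epsilon>0$. Cover the compact set $\{\|\beta\|\ge\epsilon\}\subset X$ by finitely many open sets on which $\|\beta-m_j\|<\epsilon$, with $m_j\in M$. Take subordinate functions $f_j\geq0$ with sum at most $1$, and equal to $1$ on that compact set. Then $\|\beta-\sum f_jm_j\|\le\epsilon$. ∎

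A representation of a compact group has invariant finite-rank projections increasing to $1$. So by Lemma 2.1, a tensor functor $\Psi:\mathcal C\to\operatorname{Rep}(G)$ is a morphism if and only if $\Psi(\mathcal K(\rho))$ acts nondegenerately on every fibre $\Psi(\rho)_y$. Applied to the proper groupoid $P\rtimes G$, part (a) also supplies enough continuous sections of $P^*E$ for a bibundle $P$.

**Lemma 2.2.** A nuclear morphism $E\to E'$ in $\operatorname{Rep}(G)$ is a continuous section of $\mathbb K(E,E')$.

*Proof.* In (1), $a$ and $b^*$ are continuous sections of tensor product bundles, and $\|t_y\|\le\|a_y\|\|b_y\|$. Approximate $a$ and $b^*$ locally uniformly by finite sums of elementary tensors of continuous sections. This approximates $t$ by finite sums of sections $\theta_{\xi,\eta}$. ∎

Call $L\in\operatorname{Rep}(G)$ a *generator* if each $L_y$ contains every irreducible representation of $G(y)$. The regular representation $L_y=L^2(r^{-1}(y),\lambda^y)$ is a generator. Indeed, $C_c(r^{-1}(y))$ embeds in $L_y$ and restricts equivariantly onto $C(G(y))$.

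**Proposition 2.3.** $\operatorname{Rep}(G)$ is locally rigid. If $L$ is a generator and $B=\mathcal K_G(L)$, then $E\mapsto\mathcal K_G(L,E)$ is an equivalence onto the category of Hilbert $B$-modules, carrying $\mathcal K_G$ onto the compact operators.

*Proof.* By Lemma 2.1, each density assertion below can be checked on representations of the compact groups $G(y)$. This gives (L1). It also shows that
$$\mathcal K_G(L,E')\,\mathcal K_G(L,E)^*\ \text{ has dense span in }\ \mathcal K_G(E,E'), \tag{2}$$
which gives (L0).

For (L2), let $S:E_y\to E'_y$ be a finite-rank intertwiner with support projection $p$. Choose $a\in\Gamma(E'\otimes\bar E)$ and $b^*\in\Gamma(\bar E\otimes E)$ with values $S$ and $p$ at $y$. By Lemma 2.2, (1) defines a nuclear element of $\mathcal K_G$, and its value at $y$ is $S$. Now apply Lemma 2.1(b).

For a Hilbert $B$-module $M$, let $M\otimes_BL$ be the bundle with fibres $M\otimes_BL_y$, with $G$ acting on the second factor. The evaluation map $\mathcal K_G(L,E)\otimes_BL\to E$ is isometric. It is fibrewise onto by Lemma 2.1(a), since $L$ is a generator.

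In the other direction, put $T_m\xi=m\otimes\xi$. Then $T_m^*T_{m'}=\langle m,m'\rangle$ and $T_{mb}=T_mb$. So $m\mapsto T_m$ embeds $M$ as a closed $C_0(X)$-submodule of $\mathcal K_G(L,M\otimes_BL)$. Using an approximate unit of $\mathbb K(M)$, any compact intertwiner $S:L_y\to M\otimes_BL_y$ is a norm limit of finite sums of terms $(T_m)_y(T_{m'})_y^*S$. By Lemma 2.1(a), $(T_{m'})_y^*S=b_y$ for some $b\in B$, so each term equals $(T_{mb})_y$. By Lemma 2.1(b) the embedding is onto.

The two functors are therefore mutually inverse, and (2) identifies the ideals. ∎

This proves the first sentence of Theorem B.

## 3. Points

Fix a locally rigid category $\mathcal C$. The commutative C\*-algebra $Z=\operatorname{End}(1)$ acts on morphisms by $ft=f\otimes t=t\otimes f$. Write $\mathcal K(1)=C_0(X)$, so that $X$ is open in the spectrum of $Z$. By (L1), $C_0(X)\mathcal K$ has dense span in $\mathcal K$.

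For $x\in X$, let $\mathcal C_x$ be the quotient of $\mathcal C$ by the closed ideal spanned by the $ft$ with $f\in Z$, $f(x)=0$. It is symmetric and has simple unit. The image $\mathcal K_x$ of $\mathcal K$ satisfies (L0)–(L2). We adjoin subobjects $(\rho,p)$ to $\mathcal C_x$ formally.

The norm in a C\*-algebra over $Z$ is the supremum of the fibre norms, and compact morphisms vanish outside $X$. Hence
$$\|k\|=\sup_{x\in X}\|k_x\|\qquad(k\in\mathcal K). \tag{3}$$

**Lemma 3.1.** A projection $p\in\mathcal C_x(\rho,\rho)$ lies in $\mathcal K_x$ if and only if $(\rho,p)$ is dualizable. These projections form a directed approximate unit of $\mathcal K_x(\rho)$.

*Proof.* Let $t$ be a nuclear morphism of $\mathcal C_x$, as in (1). Since the identity of $1$ lies in $\mathcal K_x$, so does $a$. By (L1), $(e_\nu\otimes1)a\to a$ for an approximate unit $(e_\nu)$ of $\mathcal K_x(\sigma)$. Thus $e_\nu t\to t$, and $t\in\mathcal K_x$. If $(\rho,p)$ is dualizable then $p$ is nuclear, so $p\in\mathcal K_x$.

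Conversely, let $p\in\mathcal K_x$ and choose a nuclear $t$ with $\|p-t\|<1$. Then $ptp$ is invertible on $(\rho,p)$, so the identity of $(\rho,p)$ has the form (1). This identity implies that $e=(b\otimes1_\tau)(1_\tau\otimes a)$ is idempotent, with $(1\otimes e)a=a$ and $b(e\otimes1)=b$. Idempotents in a C\*-algebra are similar to projections, so $e$ splits. Its image is a dual of $(\rho,p)$.

Dualizable objects have finite-dimensional endomorphism algebras, because the unit is simple [LR]. So if $v$ is a morphism with dualizable source, $vv^*$ has finite spectrum and its support projection lies in $\mathcal K_x$. Taking $v=(p\ \ p'):(\rho,p)\oplus(\rho,p')\to\rho$ proves directedness.

Finally, let $0\le k\in\mathcal K_x(\rho)$ and $\delta>0$. Choose $t$ as in (1) with $\|k-t\|\le\delta/2$. Suppose $k$ has $n$ distinct spectral values in $[\delta,\infty)$. Choose continuous functions $0\le f_j\le1$ with disjoint supports, each equal to $1$ at one of these values, and put $u_j=f_j(k)$. Then
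$$\delta/2\le\|u_jt\|\le\|b\|\,\|(u_j\otimes1)a\|.$$
Since the unit is simple,
$$\sum_j\|(u_j\otimes1)a\|^2=a^*\Big(\sum_ju_j^2\otimes1\Big)a\le\|a\|^2.$$
Hence $n\le4\|a\|^2\|b\|^2/\delta^2$. So the spectral projection $p$ of $k$ for $[\delta,\infty)$ lies in $\mathcal K_x$, and $\|(1-p')k\|\le\delta$ for all $p'\ge p$. ∎

A *point* of $\mathcal C$ is a morphism $\omega:\mathcal C\to\operatorname{sHilb}$. On $\mathcal K(1)$ it is evaluation at some $x\in X$. We say that $\omega$ lies *over* $x$. It then factors through $\mathcal C_x$.

**Proposition 3.2.** Over each $x\in X$ there is a point $\omega$, unique up to isomorphism. The group $\operatorname{Aut}\omega$ is compact in the strong topology, and each of its irreducible representations occurs in some $\omega(\rho)$. Moreover $\omega$ induces isometric bijections
$$\mathcal K_x(\rho,\sigma)\cong\mathbb K(\omega\rho,\omega\sigma)^{\operatorname{Aut}\omega}.$$

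*Proof.* Let $\mathcal D_x$ be the category of dualizable objects $(\rho,p)$. It is rigid and semisimple. The identity of a simple object is compact, so that object embeds in the source of one of the generators in (L0). Hence $\mathcal D_x$ is essentially small, and Theorem DR gives $\omega_0:\mathcal D_x\to\operatorname{sHilb}$.

Let $\omega(\rho)$ be the Hilbert inductive limit of the spaces $\omega_0(\rho,p)$. Given $t:\rho\to\sigma$ and $p$, the proof of Lemma 3.1 shows that $tp=p'tp$ for all large $p'$. So the operators $\omega_0(p'tp)$ define a bounded operator $\omega(t)$, and $\omega$ is a \*-functor. The algebra $\mathcal K_x(\rho)$ acts nondegenerately on $\omega(\rho)$.

The tensor structure of $\omega_0$ gives coherent natural isometries $\omega(\rho)\otimes\omega(\sigma)\to\omega(\rho\otimes\sigma)$. They are onto, because by (L1) the projections $p\otimes p'$ form an approximate unit of $\mathcal K_x(\rho\otimes\sigma)$. Thus $\omega$ is a point.

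By nondegeneracy and Lemma 3.1, every point over $x$ arises in this way from its restriction to $\mathcal D_x$, and isomorphisms between restrictions extend uniquely. Theorem DR now gives uniqueness and the assertions about $\operatorname{Aut}\omega$. It also gives the asserted isometric bijection on each corner $p'\mathcal K_xp$. These corners have dense union on both sides. ∎

## 4. Construction of the groupoid

### Frames

Let $0\le k\in\mathcal K(\rho)$ and $\delta>0$, and choose $t$ as in (1) with $\|k-t\|\le\delta/2$. Let $\omega$ be a point, and let $e_1,\dots,e_n$ be orthonormal vectors in the spectral subspace of $\omega(k)$ for $(\delta,\infty)$. Then
$$n\delta/2\le\sum_j\operatorname{Re}\langle e_j,\omega(t)e_j\rangle\le\|a\|\|b\|.$$
So the rank of $\omega((k-\delta)_+)$ is bounded independently of $\omega$. By (L0) we can therefore choose a family of positive elements $h_i\in\mathcal K(\rho_i)$ and integers $d_i$, indexed by a set $I$, such that

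- the $h_i$ generate $\mathcal K$ as a closed ideal;
- $\operatorname{rank}\omega(h_i)\le d_i$ for every point $\omega$.

A *frame* of $\omega$ is a family $\xi=(\xi_i)$ of linear maps
$$\xi_i:\mathbb C^{d_i}\to\omega(\rho_i),\qquad \xi_i\xi_i^*=\omega(h_i).$$
Frames exist. By polar decomposition, the compact group $U=\prod_iU(d_i)$ acts transitively on the frames of $\omega$ by right composition.

By nondegeneracy, the vectors $\omega(t)\xi_iv$, for $t:\rho_i\to\rho$ and $v\in\mathbb C^{d_i}$, are total in $\omega(\rho)$. Hence an automorphism of $\omega$ fixing a frame is trivial.

Let $Y_n$ be the set of isomorphism classes of tuples $(\omega,\xi^1,\dots,\xi^n)$ consisting of a point and $n\geq1$ frames. A *basic section* of $\rho$ is a rule of the form
$$\alpha(\omega,\xi^1,\dots,\xi^n)=\omega(t)\big((\xi^{j_1}_{i_1}v_1)^{\pm}\otimes\dots\otimes(\xi^{j_m}_{i_m}v_m)^{\pm}\big)\in\omega(\rho).$$
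Here $\pm$ selects the even or odd component. The integer $m\ge0$, the indices, the signs, the vectors $v_l$ and the morphism $t:\rho_{i_1}\otimes\dots\otimes\rho_{i_m}\to\rho$ are fixed. Basic sections are bounded, homogeneous and fibrewise total. They are closed under tensor products and under morphisms of $\mathcal C$.

Give $Y_n$ the weakest topology for which all inner products $\langle\alpha,\beta\rangle$ of basic sections are continuous. The projection $Y_n\to X$ is continuous, as one sees from $m=0$. So are the maps that omit, repeat or permute frames. By multilinearity, so is the action of $U$ on any one frame.

**Lemma 4.1.** $Y_n$ is Hausdorff and $Y_n\to X$ is a proper surjection. In particular $Y_n$ is locally compact.

*Proof.* Suppose two tuples give the same inner products. Matching the values of basic sections then defines unitaries $\omega(\rho)\to\omega'(\rho)$. These are even, natural and monoidal, and they match the frames. So $Y_n$ is Hausdorff. Surjectivity follows from Proposition 3.2.

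For properness, take an ultrafilter on $Y_n$ whose image converges to $x\in X$, and choose a representative of each element of $Y_n$. Let $W(\rho)$ be the Hilbert space ultraproduct of the spaces $\omega(\rho)$. Then $W$ is a \*-functor to $\operatorname{sHilb}$ with $W(1)=\mathbb C$, and $\mathcal K(1)$ acts on $W(1)$ through $x$. There are natural isometries
$$W(\rho)\otimes W(\sigma)\to W(\rho\otimes\sigma), \tag{4}$$
compatible with the constraints and the symmetry. The frames give maps $\hat\xi^j_i:\mathbb C^{d_i}\to W(\rho_i)$ with $\hat\xi_i^j\hat\xi_i^{j*}=W(h_i)$.

Let $\hat\omega(\rho)$ be the closed span of $W(\mathcal K(\rho))W(\rho)$. This is a \*-subfunctor on which $\mathcal K$ acts nondegenerately, and $\hat\omega(1)=\mathbb C$. Writing $\hat\xi=\hat\xi^1$, the space $\hat\omega(\rho)$ is the closed span of the vectors $W(t)\hat\xi_iv$.

By (L1), $\hat\omega(\rho\otimes\sigma)$ is the closed span of the ranges of the operators $W(th_i\otimes t'h_l)$. Under (4),
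$$W(h_i\otimes h_l)=(\hat\xi_i\otimes\hat\xi_l)(\hat\xi_i\otimes\hat\xi_l)^*.$$
So (4) maps $\hat\omega(\rho)\otimes\hat\omega(\sigma)$ onto $\hat\omega(\rho\otimes\sigma)$. Thus $\hat\omega$ is a point with frames $\hat\xi^1,\dots,\hat\xi^n$. By construction it is a limit of the ultrafilter. ∎

### The groupoid

Put $Y=Y_1$ and $G=Y_2$. Define
$$r(\omega,\xi,\xi')=(\omega,\xi),\quad s(\omega,\xi,\xi')=(\omega,\xi'),\quad(\omega,\xi,\xi')(\omega,\xi',\xi'')=(\omega,\xi,\xi'').$$
Framed points have no automorphisms, so $Y_3\to G\times_YG$ is a continuous bijection. It is a homeomorphism by Lemma 4.1. Hence multiplication is well defined and continuous. By Lemma 4.1 and Proposition 3.2, $G$ is a proper groupoid with $Y/G=X$.

For $y=(\omega,\xi)$, the fibre $r^{-1}(y)$ is the set of frames of $\omega$. Define
$$\int f\,d\lambda^y=\int_Uf(\omega,\xi,\xi u)\,du\qquad(f\in C_c(G)).$$
This is continuous in $y$. Since $U$ is transitive on frames, $\lambda^y$ has full support. For the same reason, the integral is unchanged if $\xi u$ is replaced by $\xi'u$ for another frame $\xi'$, which is exactly left invariance. So $\lambda$ is a Haar system.

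The grading operator $\gamma$ is a central involution in $\operatorname{Aut}\omega$. Put $z(\omega,\xi)=(\omega,\xi,\gamma\xi)$. This is continuous, because replacing $\xi$ by $\gamma\xi$ changes basic sections only by signs. Thus $G$ is a proper supergroupoid.

### The presentation

Let $\Phi(\rho)$ be the Hilbert bundle over $Y$ with fibres $\omega(\rho)$ determined by the basic sections. Let the arrow $(\omega,\xi,\xi')$ act as the identity of $\omega(\rho)$. The matrix coefficients of this action are inner products of basic sections on $Y_2$, so the action is continuous.

For $\varphi\in\operatorname{Aut}\omega$, the arrow $(\omega,\xi,\varphi\xi)$ lies in $G(y)$ and acts on $\Phi(\rho)_y$ as $\varphi$. This identifies $G(y)$ with $\operatorname{Aut}\omega$ and $z(y)$ with $\gamma$. The closure properties of basic sections make $\Phi$ a tensor functor, and Proposition 3.2 gives (P2).

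We have $\Phi(h_i)=\sum_l\theta_{\xi_ie_l,\xi_ie_l}$, where $(e_l)$ is the standard basis of $\mathbb C^{d_i}$. This is a continuous section of compact operators. Since the $h_i$ generate $\mathcal K$ and $C_0(X)\mathcal K$ has dense span in $\mathcal K$, we get $\Phi(\mathcal K)\subset\mathcal K_G$.

By (3) and Proposition 3.2, $\Phi$ is isometric on $\mathcal K$. Its image is a closed $C_0(X)$-submodule whose values at $y$ exhaust the compact $G(y)$-intertwiners. Lemma 2.1(b) gives (P1).

Suppose finally that $\mathcal C$ is the category of Hilbert $B$-modules, and put $L=\Phi(B)$. Compact morphisms are limits of sums of morphisms that factor through $B$. So each $\Phi(M)_y$ is the closed span of images of $L_y$, and $L$ is a generator by (P2). By (P1),
$$\mathcal K_G(L)\cong B,\qquad\mathcal K_G(L,\Phi M)\cong\mathbb K(B,M)=M,$$
naturally in $M$. Thus $\Phi$ is inverse to the equivalence of Proposition 2.3. This proves Theorem A except for uniqueness.

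## 5. Functoriality and uniqueness

Let $\Phi:\mathcal C\to\operatorname{Rep}(G)$ and $\Psi:\mathcal C\to\operatorname{Rep}(H)$ be morphisms. Their fibres $\Phi_y$ and $\Psi_w$, for $y\in Y$ and $w\in H^0$, are points. Put
$$P_\Psi=\{(w,\varphi,y):\ \varphi:\Phi_y\to\Psi_w\text{ an isomorphism}\}.$$
Give $P_\Psi$ the weakest topology for which $w$, $y$ and all functions $\langle\eta(w),\varphi_\rho\,\zeta(y)\rangle$ are continuous, where $\zeta$ and $\eta$ are continuous sections of $\Phi(\rho)$ and $\Psi(\rho)$. This topology is Hausdorff. The maps $\varphi_\rho$ form a continuous unitary between the pullbacks of $\Phi(\rho)$ and $\Psi(\rho)$ to $P_\Psi$. It follows that $H$ and $G$ act continuously on $P_\Psi$ by composition.

**Lemma 5.1.** The map $P_\Psi\to H^0\times Y$ is proper.

*Proof.* Take a universal net $(w_\nu,\varphi_\nu,y_\nu)$ with $(w_\nu,y_\nu)\to(w,y)$. Define contractions $\varphi_\rho:\Phi(\rho)_y\to\Psi(\rho)_w$ by
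$$\langle\eta(w),\varphi_\rho\zeta(y)\rangle=\lim_\nu\langle\eta(w_\nu),\varphi_{\nu,\rho}\,\zeta(y_\nu)\rangle.$$
Testing on sections shows that $\varphi$ is even, natural and monoidal. It remains to prove that it is unitary.

Let $k\in\mathcal K(\rho)$. By (L2) and Lemma 2.2, $\Psi(k)$ is a locally uniform limit of finite sums of sections $\theta_{\eta,\eta'}$. This justifies the second equality in
$$\|\varphi\,\Phi(k)\zeta(y)\|=\|\Psi(k)\varphi\,\zeta(y)\|=\lim_\nu\|\Psi(k)\varphi_\nu\zeta(y_\nu)\|=\lim_\nu\|\Phi(k)\zeta(y_\nu)\|=\|\Phi(k)\zeta(y)\|.$$
The vectors $\Phi(k)\zeta(y)$ are dense, so $\varphi$ is isometric. The same argument applies to $\varphi^*$. ∎

Now assume that $\Phi$ is a presentation. Then $Y/G=X$ by (P1).

**Lemma 5.2.** The arrows $y\to y'$ of $G$ correspond bijectively to the isomorphisms $\Phi_y\to\Phi_{y'}$.

*Proof.* Both sets are empty if $y$ and $y'$ lie in different orbits. So it suffices to treat $G(y)\to\operatorname{Aut}\Phi_y$. This map is continuous, and it is injective by (P2).

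By Lemma 2.1(a) and (P1), a $G(y)$-fixed vector in $\Phi(\rho)_y$ has the form $\Phi_y(t)1$ with $t:1\to\rho$. It is therefore fixed by $\operatorname{Aut}\Phi_y$. By Proposition 3.2, no nontrivial irreducible representation of $\operatorname{Aut}\Phi_y$ has a nonzero $G(y)$-fixed vector. By Peter–Weyl, $\operatorname{Aut}\Phi_y/G(y)$ is a single point. ∎

*Proof of Theorem B.* We first show that $P_\Psi$ is a bibundle. It is locally compact by Lemma 5.1, and $\pi:P_\Psi\to H^0$ is onto by Proposition 3.2. The map $(p,g)\mapsto(p,pg)$ is a continuous bijection onto $P_\Psi\times_{H^0}P_\Psi$ by Lemma 5.2. It is proper because $G$ is proper, so it is a homeomorphism. Since each $\varphi$ is even, $z_Hp=pz_G$.

To see that $\pi$ is open, let $w_\nu\to\pi(p)$. We pass to subnets as needed. The elements $x_\nu\in X$ under the points $\Psi_{w_\nu}$ converge to the orbit of $q(p)$. Since $Y\to X$ is open, there are $y_\nu\to q(p)$ over $x_\nu$. By Proposition 3.2 there are $p_\nu\in P_\Psi$ over $(w_\nu,y_\nu)$. By Lemmas 5.1 and 5.2, $p_\nu\to pg^{-1}$ for some $g\in G(q(p))$. Since $r$ is open, there are $g_\nu\to g$ with $r(g_\nu)=y_\nu$. Then $p_\nu g_\nu$ lies over $w_\nu$ and converges to $p$. So $\pi$ is open.

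The unitaries $\varphi_\rho$ descend along $\pi$ to an isomorphism $P_\Psi^*\Phi\cong\Psi$.

Conversely, let $P$ be a bibundle. Each $p\in P$ gives an isomorphism $\Phi_{q(p)}\to(P^*\Phi)_{\pi(p)}$, namely $v\mapsto[p,v]$. This defines a continuous bi-equivariant map $P\to P_{P^*\Phi}$. It is an isomorphism, as is every equivariant map of principal bundles over the same base.

Both isomorphisms are natural, so $P\mapsto P^*\Phi$ is an equivalence. Taking $\Phi$ to be the identity shows that $\operatorname{Rep}$ is an equivalence on Hom-groupoids. Essential surjectivity was proved in §4. ∎

*Uniqueness in Theorem A.* If $\Psi$ is also a presentation, the same argument applies with the two sides exchanged. So $P_\Psi$ is a Morita equivalence, and it carries $\Phi$ to $\Psi$. ∎

Applying §4 to the representation category of a given groupoid yields a purely geometric consequence.

**Corollary 5.3.** Every proper groupoid with Haar system is Morita equivalent to a groupoid $G\rightrightarrows Y$ that is a quotient of an action groupoid $Y\rtimes U$ with $U$ compact.

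The quotient homomorphism is $((\omega,\xi),u)\mapsto(\omega,\xi,\xi u)$.

## 6. Rigid categories

*Proof of Theorem C.* Take $\mathcal K=\mathcal C$, so that $X$ is compact. In a presentation, the identity of $\Phi(\rho)$ is a continuous section of compact projections. So $\dim\omega(\rho)$ is finite and locally constant on $X$. Adding suitable subobjects of $1$ embeds $\rho$ in an object of constant dimension.

We may therefore run §4 with $\rho_i$ ranging over the isomorphism classes of objects of constant dimension $d_i$, and with $h_i=1$. Frames are then unitary, so $U$ acts freely and transitively on the frames of each point. The map $Y\rtimes U\to G$ is thus a continuous bijection of compact Hausdorff groupoids, hence an isomorphism. By (P1), $\Phi:\mathcal C\to\operatorname{Vect}_U(Y)$ is fully faithful.

Let $E\in\operatorname{Vect}_U(Y)$. The endomorphisms of $E$ that factor through some $\Phi(\rho)$ form an ideal of the unital algebra $\mathcal K_G(E)$. This ideal is dense by (P2) and Lemma 2.1, so it contains $1$. Hence $E$ is a direct summand of some $\Phi(\rho)$, and $\Phi$ is an equivalence.

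For any compact $U$ and $Y$, the inclusion $\operatorname{Vect}_U(Y)\subset\operatorname{Rep}(Y\rtimes U)$ is a presentation. Indeed, each irreducible representation of a closed subgroup of $U$ occurs in a finite-dimensional representation of $U$. Uniqueness follows from Theorem A. ∎

Concretely, a Morita equivalence between $Y\rtimes U$ and $Y'\rtimes U'$ is a compact space $P$ with commuting free actions of $U$ and $U'$, together with equivariant identifications $P/U'=Y$ and $P/U=Y'$, such that $z$ and $z'$ act identically on $P$.

When $\operatorname{End}(1)=C(X)$, a *fibre functor over $X$* is a $C(X)$-linear tensor functor to Hermitian super vector bundles over $X$.

**Corollary 6.1.** For a compact Hausdorff space $X$, the following are equivalent.

1. Every essentially small rigid symmetric C\*-category with $\operatorname{End}(1)=C(X)$ has a fibre functor over $X$, unique up to isomorphism.
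2. $X$ is extremally disconnected.

In particular, the first statement holds whenever $C(X)$ is a von Neumann algebra.

*Proof.* Suppose $X$ is extremally disconnected. By Gleason's theorem [Gl], every continuous surjection from a compact Hausdorff space onto $X$ has a continuous section. Pulling $\Phi$ back along a section of $Y\to X$ gives a fibre functor.

Two fibre functors $\Psi,\Psi'$ are morphisms to $\operatorname{Rep}(X\times\mathbb Z/2)$. The space of pairs $(x,\varphi:\Psi_x\cong\Psi'_x)$ is compact by Lemma 5.1, and it maps onto $X$ by Proposition 3.2. A section is an isomorphism $\Psi\cong\Psi'$.

Conversely, suppose that $V\subset X$ is open and $\overline V$ is not open. Put $X_+=\overline V$ and $X_-=\overline{X\setminus\overline V}$, so that $X_+\cap X_-\ne\emptyset$. Form $Y$ by gluing two copies of $X$ along $X_+\cap X_-$, and let $\mathbb Z/2$ exchange them.

Consider two sections of $Y\to X$. The first uses the first copy everywhere. The second uses the first copy on $X_+$ and the second copy on $X_-$. By Lemma 5.2, an isomorphism between the resulting fibre functors of $\operatorname{Vect}_{\mathbb Z/2}(Y)$ would act on the sign representation by a continuous function equal to $1$ on $V$ and to $-1$ on $X\setminus\overline V$. No such function exists. ∎

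Existence can fail too. Let $\mathbb Z/2$ act on the closed disc by $w\mapsto-w$, so that $X$ is the disc with coordinate $w^2$. A fibre functor, applied to the section $w$ of the sign bundle, would yield a continuous square root of that coordinate.

## 7. Field algebras for an arbitrary centre

Let $A$ be a unital C\*-algebra. Its unital endomorphisms form a tensor category with arrows
$$(\rho,\sigma)=\{t\in A: t\rho(a)=\sigma(a)t\text{ for all }a\in A\},$$
unit $\iota=\mathrm{id}$, and tensor products $\rho\otimes\sigma=\rho\sigma$ and $t\otimes t'=t\rho(t')$ for $t$ with source $\rho$.

Let $\mathcal T$ be a tensor C\*-subcategory with conjugates and a symmetry $\varepsilon$. It need not be full, it need not have simple unit, and its objects may move the centre $Z(A)$. Direct sums and subobjects are adjoined formally when we apply Theorem C.

**Definition.** A *field system* for $(A,\mathcal T)$ consists of:

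- a unital C\*-algebra $\mathcal F$ with a continuous action of a compact group $U$ such that $\mathcal F^U=A$;
- an invariant unital subalgebra $C(Y)\subset Z(\mathcal F)$ and a super structure $z$ on $Y\rtimes U$;
- invariant subspaces $\mathcal H_\rho\subset\mathcal F$, for $\rho\in\mathcal T$, which together with $A$ generate $\mathcal F$.

These data must satisfy the following conditions.

- **(F1)** $\mathcal H_\iota=C(Y)$, $\ \mathcal H_\rho\mathcal H_\sigma\subset\mathcal H_{\rho\sigma}$ and $\mathcal H_\rho^*\mathcal H_\rho\subset C(Y)$.
- **(F2)** $\psi a=\rho(a)\psi$ for $\psi\in\mathcal H_\rho$ and $a\in A$, and $\sum_j\psi_j\psi_j^*=1$ for some finite family in $\mathcal H_\rho$.
- **(F3)** $\mathcal T(\rho,\sigma)=(\operatorname{span}\mathcal H_\sigma\mathcal H_\rho^*)^U$.
- **(F4)** $\varepsilon(\rho,\sigma)\psi\phi=(-1)^{|\psi||\phi|}\phi\psi$ for homogeneous $\psi\in\mathcal H_\rho$ and $\phi\in\mathcal H_\sigma$.
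- **(F5)** Each stabilizer $U_y$ acts faithfully on the fibre $\mathcal F_y$.

By (F1) and (F2), $\mathcal H_\rho$ is the module of sections of an equivariant vector bundle over $Y$. The grading in (F4) is the one defined by $z$.

**Theorem D.** Every such pair $(A,\mathcal T)$ has a field system. For any two field systems there are a Morita equivalence $P$ between $Y\rtimes U$ and $Y'\rtimes U'$ and a $U\times U'$-equivariant isomorphism
$$\mathcal F\otimes_{C(Y)}C(P)\cong\mathcal F'\otimes_{C(Y')}C(P)$$
that fixes $A$ and $C(P)$ and matches the $C(P)$-modules generated by $\mathcal H_\rho$ and $\mathcal H_\rho'$. In every field system,
$$A'\cap\mathcal F=\overline{\operatorname{span}}\{\psi^*t:\ \rho\in\mathcal T,\ \psi\in\mathcal H_\rho,\ t\in(\iota,\rho)\}. \tag{5}$$
In particular:

- if $\mathcal T$ is full, then $A'\cap\mathcal F=Z(\mathcal F)=C(Y)$;
- if each $(\iota,\rho)$ is spanned by $\mathcal T(\iota,\rho)Z(A)$, as for the admissible subcategories of [BL], then $A'\cap\mathcal F=C^*(C(Y),Z(A))$.

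When $\mathcal T(\iota,\iota)=\mathbb C$, the space $Y$ is a single orbit and $\mathcal F$ is induced from $(\mathcal F_y,U_y)$. This is the situation of [DR1, DR2] and [BL].

*Proof.* **Step 1: a universal algebra.** Let $\Omega$ be a tensor functor from $\mathcal T$ to Hermitian super vector bundles over a compact space $S$. Write $\Omega_\rho$ for the module of sections. Let $A\rtimes\Omega$ be the universal unital C\*-algebra generated by unital \*-homomorphic images of $A$ and $\Omega_\iota=C(S)$, and by linear images of the $\Omega_\rho$, subject to
$$\psi a=\rho(a)\psi,\qquad t\psi=\Omega(t)\psi,\qquad\psi\phi=\psi\otimes\phi,\qquad\sum_j\psi_j\psi_j^*=1\ \text{ whenever }\sum_j\theta_{\psi_j,\psi_j}=1. \tag{6}$$

Let $R\in\mathcal T(\iota,\bar\rho\rho)$ be part of a solution of the conjugate equations. Then $\Omega(R^*)$ is a perfect pairing. So for $\psi\in\Omega_\rho$ there is $\bar\psi\in\Omega_{\bar\rho}$ with $\Omega(R^*)(\bar\psi\otimes\phi)=\langle\psi,\phi\rangle$ for all $\phi\in\Omega_\rho$. The relations give
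$$R^*\bar\psi=\sum_jR^*\bar\psi\psi_j\psi_j^*=\sum_j\langle\psi,\psi_j\rangle\psi_j^*=\psi^*,\qquad\text{hence}\qquad\psi^*\phi=\langle\psi,\phi\rangle .$$
Thus the generators are bounded, and the universal algebra exists. Moreover $C(S)$ is central, and the products $a\psi$ span a dense \*-subalgebra. For a continuous map $q:P\to S$ of compact spaces, the universal property gives
$$A\rtimes q^*\Omega=(A\rtimes\Omega)\otimes_{C(S)}C(P). \tag{7}$$

Suppose now that $\Omega:\mathcal T\to\operatorname{Vect}_U(Y)$ is fully faithful. Then $U$ acts continuously on $A\rtimes\Omega$. The average of $\psi\in\Omega_\rho$ equals $\Omega(t)1=t$ for some $t\in\mathcal T(\iota,\rho)$. So the fixed-point algebra is the image of $A$.

**Step 2: $A$ embeds.** Keep $\Omega$ fully faithful. For $\psi\in\Omega_\rho$ and $\phi\in\Omega_\sigma$, define $m(\psi,\phi)\in\mathcal T(\sigma,\rho)\subset A$ by
$$\Omega(m(\psi,\phi))=\int_U\theta_{u\psi,u\phi}\,du .$$
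The matrices with entries in $\mathcal T(\rho_j,\rho_i)$ form a C\*-subalgebra of $M_n(A)$ isomorphic to $\operatorname{End}_U(\bigoplus_i\Omega_{\rho_i})$. Hence every matrix $(m(\psi_i,\psi_j))$ is positive.

Represent $A$ faithfully and unitally on a Hilbert space $\mathfrak h$. Write $[\psi,\eta]$ for the elementary tensors of the algebraic direct sum $\bigoplus_\rho\overline{\Omega_\rho}\otimes\mathfrak h$. Take its Hausdorff completion for the positive form
$$\langle[\psi,\eta],[\phi,\zeta]\rangle=\langle\eta,m(\psi,\phi)\zeta\rangle .$$
In the completion, $[\Omega(t)\psi,\eta]=[\psi,t^*\eta]$.

Since $m(\psi,\phi)$ is an intertwiner, $\Pi(a)[\psi,\eta]=[\psi,\rho(a)\eta]$ defines a \*-representation of $A$. It is faithful, because $\eta\mapsto[1,\eta]$ embeds $\mathfrak h$ as a subrepresentation.

For $\chi\in\Omega_\tau$, put $L_\chi[\psi,\eta]=[\psi\otimes\chi,\eta]$. We have $\theta_{\psi\otimes\chi,\phi\otimes\chi}=\theta_{\psi,\phi}\otimes\theta_{\chi,\chi}$, and $m(\psi,\phi)\otimes1_\tau=m(\psi,\phi)$ as elements of $A$. Averaging over $U$ therefore gives
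$$\|L_\chi\|\le\|\chi\|,\qquad\sum_jL_{\chi_j}^*L_{\chi_j}=1\ \text{ whenever }\sum_j\theta_{\chi_j,\chi_j}=1 .$$
Directly from the definitions,
$$\Pi(a)L_\chi=L_\chi\Pi(\tau(a)),\qquad L_{\Omega(t)\chi}=L_\chi\Pi(t^*),\qquad L_{\chi'}L_\chi=L_{\chi\otimes\chi'},$$
and $L_f^*=L_{\bar f}$ for $f\in C(Y)$. So the operators $\Pi(a)$ and $\Pi(\chi)=L_\chi^*$ satisfy (6). Hence $A$ embeds in $A\rtimes\Omega$.

**Step 3: existence.** Take $\Omega=\Phi$ from Theorem C, and put $\mathcal F=A\rtimes\Omega$. By Steps 1 and 2, $\mathcal F^U=A$. The map $C(Y)\to\mathcal F$ is equivariant and is injective on $C(Y)^U=\mathcal T(\iota,\iota)$, so it is injective. Since $\psi^*\psi=\langle\psi,\psi\rangle$, each $\Omega_\rho$ embeds in $\mathcal F$, and its fibre at $y$ embeds in $\mathcal F_y$.

Let $\mathcal H_\rho$ be the image of $\Omega_\rho$. Conditions (F1), (F2) and (F4) follow from Step 1. Left multiplication identifies $\operatorname{span}\mathcal H_\sigma\mathcal H_\rho^*$ with the module maps $\Omega_\rho\to\Omega_\sigma$, so (F3) is full faithfulness. Condition (F5) follows from (P2).

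**Step 4: uniqueness.** In any field system, (F1)–(F4) make $\mathcal H:\mathcal T\to\operatorname{Vect}_U(Y)$ a fully faithful tensor functor. The canonical surjection $A\rtimes\mathcal H\to\mathcal F$ is equivariant and, by Step 1, injective on fixed points. Hence it is an isomorphism.

By (F5), $U_y$ acts faithfully on the family of fibres $(\mathcal H_\rho)_y$. This family is closed under tensor products and conjugates, so it contains every irreducible representation of $U_y$. Thus $\mathcal H$ extends to a presentation of the completion of $\mathcal T$ under sums and subobjects.

Given two field systems, §5 provides a Morita equivalence $P$ and an equivariant isomorphism between the pullbacks of $\mathcal H$ and $\mathcal H'$ to $P$. Now apply (7).

**Step 5: the relative commutant.** The inclusion $\supset$ in (5) is clear. The algebra $A'\cap\mathcal F$ is $U$-invariant. It is therefore densely spanned by the entries of tuples $(b_1,\dots,b_d)$ that transform like an orthonormal basis of a unitary representation $V$ of $U$.

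As in the proof of Theorem C, the bundle $Y\times V$ embeds isometrically and equivariantly in a finite sum of the bundles $\mathcal H_{\rho_j}$. This gives elements $\psi_{jl}\in\mathcal H_{\rho_j}$ that transform like the $b_l$ and satisfy $\sum_j\psi_{jl}^*\psi_{jn}=\delta_{ln}$. The element $t_j=\sum_l\psi_{jl}b_l^*$ is invariant, so it lies in $A$. By (F2) it lies in $(\iota,\rho_j)$. Finally,
$$b_l^*=\sum_j\psi_{jl}^*t_j ,$$
which proves (5). The last two assertions follow because $\mathcal T(\iota,\rho)\subset\mathcal H_\rho$. ∎

**Remark.** Every compact action $(U,Y)$ occurs for a full category $\mathcal T$. By [LV, Main Theorem 3] there is a unital $U$-algebra $B$ with $(B^U)'\cap B=\mathbb C$ in which every finite-dimensional representation is contained in an invariant Hilbert space of support $1$. Put $\mathcal F=C(Y)\otimes B$ and $A=\mathcal F^U$. Since $A\supset1\otimes B^U$, we have $A'\cap\mathcal F=C(Y)$. So $\mathcal F$ is a field system for the full category of endomorphisms implemented by the finite-dimensional invariant Hilbert spaces of support $1$ in $B$.
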